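\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudomodes for complex potentials: a short proof]
{Pseudomodes for Schr\"odinger operators with complex potentials: a short proof}
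\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krej\v ci\v r\'ik and Siegl on
large-energy pseudomodes of one-dimensional Schr\"odinger operators with complex
potentials, for the same pseudomodes and with the same rates.
The cut-off error is estimated by a translation into an adjacent interval,
so that neither a global estimate of the JWKB solution nor a lower bound on its
norm is needed. The remainder is estimated by counting weights.
The same two lemmata cover pseudoeigenvalues on general complex curves.
\end{abstract}

\maketitle

\section{Introduction}

The resolvent of a self-adjoint operator is large only near the spectrum.
For a non-normal operator it may be large far away from the spectrum as well.
The regions where this happens, the \emph{pseudospectra}, govern the response of
the operator to small perturbations, see \cite{TE,Davies-book}.
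They are usually detected by means of \emph{pseudomodes}, that is,
approximate solutions of the eigenvalue equation.

Our subject is the operator
\begin{equation}\label{H}
  H_V := -\frac{\der^2}{\der x^2} + V(x)
\end{equation}
with a complex potential $V$, and the task is to find functions $f=f_\lambda$ with
\begin{equation}\label{objective}
  \|(H_V-\lambda) f\| = o(1)\,\|f\|, \qquad \lambda\to\infty,
\end{equation}
together with a rate of decay.
Semiclassical pseudomodes go back to Davies \cite{Davies},
see also \cite{Zworski,DSZ,PS}. They lead to \eqref{objective} when the potential
can be rescaled. Krej\v ci\v r\'ik and Siegl \cite{KS} dispensed with the scaling
and obtained explicit rates for potentials ranging from bounded to exponentially
growing ones.

The proof in \cite{KS} has two laborious parts.
The first is a two-sided estimate of the JWKB solution on its whole support,
from which the cut-off error is deduced \cite[Lem.~3.4, 3.5, Prop.~3.6]{KS}.
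For non-real $\lambda$ it is replaced by a separate analysis around a turning
point \cite[Prop.~5.1]{KS}.
The second is a description of the terms of the expansion and of all their
derivatives \cite[Lem.~2.1, 2.2]{KS}, whose inductive proof fills the appendix of
that paper. The method has since been carried over to damped wave, Dirac and
biharmonic operators \cite{AS,KN,N}. The two-sided estimates reappear in \cite{AS}
and the induction is invoked in \cite{KN}. This suggests two questions:
\begin{itemize}
\item Where does the size of the JWKB solution really have to be known?
\item How much of the structure of the expansion does the remainder estimate use?
\end{itemize}

They are answered by Lemmata \ref{lem:cut} and \ref{lem:exp}.
From these we derive Theorem \ref{thm:real}, which contains the main theorem
\cite[Thm.~3.7]{KS} (on $\lambda\to+\infty$), and Theorem \ref{thm:curve},
which contains its companion \cite[Thm.~5.2]{KS} (on complex curves).
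The hypotheses, the ansatz and the dimensions of the cut-off are due to
\cite{KS}, but no result of that paper is used.

\subsection*{Only the ends matter}
The derivatives of the cut-off are supported in two intervals at the ends of the
support. Next to each of them lies an interval of the same length on which the
cut-off equals one. If the JWKB solution decays from the inner interval to the
outer one, then the cut-off error is small compared with the norm of the
pseudomode on the inner interval, and hence compared with its full norm.
It is irrelevant how large this norm is and where the pseudomode concentrates.
The two-sided estimates and the turning point analysis thus disappear.
What remains is a computation near the two endpoints, where $\Im V$ is constant up
to bounded factors. We have not seen this argument in the works cited above.

\subsection*{Counting weights}
Up to a power of $V-\lambda$, each JWKB term is a weighted homogeneous polynomial
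in the quotients $V^{(j)}/(V-\lambda)$. This is a known algebraic fact,
see for instance \cite{RR}, and it is also contained in \cite[Lem.~2.1]{KS}.
Since differentiation raises the weight by one, it can be proved in a few lines
without following the higher derivatives of the terms.
It turns out to be all that is needed.

\subsection*{Hypotheses and rates}
Nothing is lost in the simplification. The four rates of \cite[Thm.~3.7]{KS}
follow from a single estimate, which is sometimes sharper,
see Example \ref{ex:exp}. The extensions to decaying and to discontinuous
potentials in \cite[Sec.~3.5 and Sec.~4]{KS} are not reconsidered here.

\subsection*{Organisation of the paper}
Section \ref{sec:prelim} contains the ansatz and the two lemmata.
They are applied to positive $\lambda$ in Section \ref{sec:real}
and to complex curves in Section \ref{sec:curve}.

\subsection*{Notations}
We write $\|\cdot\|$ for the $L^2$ norm, $\langle x\rangle:=(1+x^2)^{1/2}$,
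$\Real_\pm:=\{\pm x>0\}$, and $[[m,n]]$ for the set of integers in $[m,n]$.
The letters $c,C$ stand for positive constants independent of $x$ and $\lambda$.
The relation $A\ls B$ means $A\le CB$, and $A\approx B$ means $A\ls B\ls A$.
Relations involving the highest derivative of $V$ hold almost everywhere.

\section{Preliminaries}\label{sec:prelim}

For $V\in L^2_{\rm loc}$ we take for $H_V$ the maximal realisation of \eqref{H}
in $L^2$. Its domain contains all compactly supported functions from
$W^{2,\infty}$, and we need no other property of it.
In this section we fix $N\ge1$, $\lambda\in\Com$ and a bounded interval
$\cJ=(x_-,x_+)$ such that
\begin{equation}\label{standing}
  V\in W^{N,\infty}(\cJ), \qquad \Re(\lambda-V)>0 \quad\text{on } \overline{\cJ}.
\end{equation}

\subsection{The JWKB ansatz}
Put $p:=i(\lambda-V)^{1/2}$, with the principal square root.
Then $p^2=V-\lambda$ and $0<\Im p\le|p|$.
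Since $2\Re p\,\Im p=\Im(V-\lambda)$, we have
\begin{equation}\label{Re.p}
  \pm\Re p\ \ge\ \frac{|\Im(V-\lambda)|}{2|p|}
  \qquad\text{wherever}\quad \pm\Im(V-\lambda)\ge0 .
\end{equation}
Define
\begin{equation}\label{recursion}
  u_0:=p,\qquad
  u_m:=\frac1{2p}\Big(u_{m-1}'-\sum_{j=1}^{m-1}u_ju_{m-j}\Big),
  \quad m\in[[1,N-1]],
\end{equation}
and
\begin{equation}\label{g}
  u:=\sum_{m=0}^{N-1}u_m,\qquad g(x):=\exp\Big(-\int^x u(t)\,\der t\Big).
\end{equation}
The choice of the primitive only multiplies $g$ by a non-zero constant.
In the notation of \cite{KS}, $u_{k+1}=\lambda^{-k/2}\psi_k'$, and $g$ is the
ansatz of that paper with $n=N-1$.
Lemma \ref{lem:exp} shows that $u\in W^{1,\infty}(\cJ)$.

We have $-g''+(V-\lambda)g=rg$ with $r:=u'-u^2+p^2$.
The recursion says that $u_{m-1}'=\sum_{i+j=m}u_iu_j$ for $m\in[[1,N-1]]$,
and therefore
\begin{equation}\label{r}
  r=u_{N-1}'-\sum_{\substack{i,j\in[[1,N-1]]\\ i+j\ge N}}u_iu_j .
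\end{equation}

\subsection{The cut-off}
Given $\Delta_\pm>0$ with $2\Delta_-+2\Delta_+\le x_+-x_-$, we introduce the
two \emph{layers}
\[
  \cL_-:=(x_-,x_-+2\Delta_-),\qquad \cL_+:=(x_+-2\Delta_+,x_+).
\]
Let $\xi\in C_0^\infty(\Real)$, $0\le\xi\le1$, vanish outside $\cJ$,
equal $1$ on $(x_-+\Delta_-,x_+-\Delta_+)$ and satisfy
$|\xi^{(j)}|\ls\Delta_\pm^{-j}$ on $\cL_\pm$ for $j=1,2$.
The pseudomode is
\begin{equation}\label{f}
  f:=\xi g .
\end{equation}
From $(H_V-\lambda)f=-\xi''g-2\xi'g'+rf$ we get
\begin{equation}\label{split}
  \frac{\|(H_V-\lambda)f\|}{\|f\|}
  \le 2(\kappa_-+\kappa_+)+\|r\|_{L^\infty(\cJ)},
\end{equation}
where
\[
  \kappa_\pm:=\frac{\|\xi''g\|_{L^2(\cL_\pm)}+\|\xi'g'\|_{L^2(\cL_\pm)}}{\|f\|}.
\]
These quotients involve the norm of $f$ on the whole of $\cJ$, yet they can be
estimated in terms of the layers alone.

\begin{Lemma}\label{lem:cut}
We have
\begin{equation}\label{cut}
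  \kappa_\pm\ls
  \Big(\Delta_\pm^{-2}+\Delta_\pm^{-1}\sup_{\cL_\pm}|u|\Big)
  \exp\Big(-\Delta_\pm\inf_{\cL_\pm}(\pm\Re u)\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\cK_\pm$ be the half of $\cL_\pm$ adjacent to $x_\pm$, and let
$\mu_\pm:=\inf_{\cL_\pm}(\pm\Re u)$.
If $x\in\cK_\pm$, then $x\mp\Delta_\pm$ lies in the other half of $\cL_\pm$,
where $f=g$. Hence
\[
  |g(x)|=|f(x\mp\Delta_\pm)|\,
  \exp\Big(-\int_{x\mp\Delta_\pm}^{x}\Re u(t)\,\der t\Big)
  \le e^{-\Delta_\pm\mu_\pm}\,|f(x\mp\Delta_\pm)| ,
\]
and so $\|g\|_{L^2(\cK_\pm)}\le e^{-\Delta_\pm\mu_\pm}\|f\|$.
The claim follows because $g'=-ug$ and $\xi'=\xi''=0$ on $\cL_\pm\setminus\cK_\pm$.
\end{proof}

\subsection{The expansion}
The corrections to $p$ and the remainder are controlled pointwise by two
dimensionless quantities.

\begin{Lemma}\label{lem:exp}
We have $u\in W^{1,\infty}(\cJ)$. Let $w,\rho$ be positive functions such that
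$|V^{(j)}|\le w\rho^j$ on $\cJ$ for $j\in[[1,N]]$, and set
$\theta:=w/|p|^2$ and $\eta:=\rho/|p|$.
Then, with a constant depending only on $N$,
\begin{equation}\label{r.general}
  |r|\ls|p|^2\Big(\theta\eta^N+\sum_{m=N}^{2N-2}\sum_{l=2}^{m}\theta^l\eta^m\Big).
\end{equation}
Moreover, on any subset of $\cJ$ where $\theta\ls1$ and $\eta\ls1$,
\begin{equation}\label{simple}
  |u-p|\ls\theta\rho,\qquad |r|\ls w\eta^N .
\end{equation}
\end{Lemma}

\begin{proof}
Put $z_j:=V^{(j)}/p^2$ for $j\in[[1,N]]$. Assign to a product
$z_{j_1}\cdots z_{j_l}$ the \emph{weight} $j_1+\dots+j_l$, and let $P_m$ denote
any linear combination of products of weight $m$ whose coefficients do not depend
on $V$, $\lambda$ or $x$. The identities
\[
  p'=\tfrac12z_1p,\qquad z_j'=z_{j+1}-z_1z_j
\]
show that $(p^kP_m)'=p^kP_{m+1}$ for every integer $k$ and $m\le N-1$.
Also $P_iP_j=P_{i+j}$. By induction, \eqref{recursion} therefore gives
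\[
  u_m=p^{1-m}P_m,\qquad m\in[[0,N-1]].
\]
In particular $u$ involves at most $N-1$ derivatives of $V$, so
$u\in W^{1,\infty}(\cJ)$.

Since $|z_j|\le\theta\rho^j$, a product of weight $m$ with $l$ factors is bounded
by $\theta^l\rho^m$, and $1\le l\le m$ if $m\ge1$. Thus
$|u_m|\ls|p|\,\eta^m\sum_{l=1}^m\theta^l$ for $m\ge1$, which gives the first
estimate in \eqref{simple}.
In \eqref{r} we have $u_{N-1}'=p^{2-N}P_N$. Each other term is of the form
$p^{2-m}P_m$ with $m\in[[N,2N-2]]$ and contains only products of at least two
factors. This proves \eqref{r.general}, and the second estimate in \eqref{simple}
is a special case.
\end{proof}

\section{Pseudomodes for $\lambda\to+\infty$}\label{sec:real}

Throughout this section $\lambda$ is positive and sufficiently large.

\subsection{Admissible class of potentials}

\begin{Assumption}\label{asm:real}
Let $N\ge1$, $V\in W^{N,\infty}_{\rm loc}(\Real)$ and $\nu_\pm\in\Real$ be such that:
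\begin{enumerate}[a)]
\item $\displaystyle\limsup_{x\to-\infty}\Im V(x)<0<\liminf_{x\to+\infty}\Im V(x)$;
\item as $x\to\pm\infty$, for all $m\in[[1,N]]$,
\[
  \Im V'(x)=\BigO\big(|\Im V(x)|\langle x\rangle^{\nu_\pm}\big),\qquad
  V^{(m)}(x)=\BigO\big(|V(x)|\langle x\rangle^{m\nu_\pm}\big);
\]
\item if $V$ is bounded at $\pm\infty$, then $\nu_\pm<1$; if it is unbounded
there, then for some $\eps_1>0$
\[
  \langle x\rangle^{4(\nu_\pm+\eps_1)+2}
  \big(\langle x\rangle^{4\nu_\pm+2}+|\Re V(x)|\big)
  =\BigO\big(|\Im V(x)|^2\big),\qquad x\to\pm\infty .
\]
\end{enumerate}
\end{Assumption}

This is the hypothesis of \cite[Thm.~3.7]{KS}, without the conditions imposed
there on the higher derivatives of $\Im V$. For $x\in\overline{\Real_\pm}$ we set
\[
  \rho(x):=\langle x\rangle^{\nu_\pm},\qquad w(x):=C\,(1+|V(x)|),
\]
with $C$ so large that $|V^{(m)}|\le w\rho^m$ on $\Real$ for $m\in[[1,N]]$.
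At an end where $V$ is unbounded we also use
\[
  s(x):=\langle x\rangle^{2\nu_\pm+1+\eps_1}.
\]

Replacing $V(x)$ by $\overline{V(-x)}$ exchanges the two ends, preserves
Assumption \ref{asm:real} and turns $u(x)$ into $-\overline{u(-x)}$.
It is therefore enough to give the proofs for the right end, where we drop the
subscript $+$ from $\nu_+$, $\delta_+$, $\Delta_+$ and $T_+$.

\begin{Lemma}\label{lem:end}
Let the conditions of Assumption \ref{asm:real} hold at $+\infty$ and let $V$ be
unbounded there. Then $\nu\ge-1$, so that $\rho\le s$ on $\Real_+$, and as
$y\to+\infty$
\begin{gather}
  s(y)^4+\langle y\rangle^{2\eps_1}s(y)^2\,|\Re V(y)|\ls|\Im V(y)|^2,
  \label{size}\\
  \rho(x)\approx y^\nu,\quad \Im V(x)\approx\Im V(y)
  \qquad\text{for }\ |x-y|\le\tfrac12y^{-\nu},
  \label{slow}\\
  |\log\Im V(y)|+\log y=o\big(y^{\nu+1+\eps_1}\big).
  \label{log}
\end{gather}
\end{Lemma}

\begin{proof}
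If $\nu<-1$, then $V'/V$ would be integrable near $+\infty$ and $V$ would be
bounded. Inequality \eqref{size} is condition c) rewritten.
For $|x-y|\le y^{-\nu}/2\le y/2$ we have $\rho(x)\approx y^\nu$, so integrating
$|(\log\Im V)'|\ls\rho$ from $y$ to $x$ gives \eqref{slow}.
Integrating it from a fixed large point to $y$, and using
$\rho(x)\ls y^{\nu+1}/x$ for $1\le x\le y$, we get
$|\log\Im V(y)|\ls y^{\nu+1}\log y$. This gives \eqref{log}.
\end{proof}

\subsection{The support and the cut-off error}
As in \cite{KS}, we take $\cJ:=(-\delta_-,\delta_+)$, $\cJ_\pm:=\cJ\cap\Real_\pm$,
with the following parameters. If $V$ is unbounded at $\pm\infty$,
\begin{equation}\label{delta.unbdd}
  \delta_\pm:=\inf\Big\{\delta\ge0:\
  \frac{|\Im V(\pm\delta)|^2}{s(\pm\delta)^2}=\lambda\Big\},
  \qquad \Delta_\pm:=\tfrac14\delta_\pm^{-\nu_\pm}.
\end{equation}
If $V$ is bounded at $\pm\infty$, we fix $\eps_2\in(0,1-\nu_\pm)$ and put
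\begin{equation}\label{delta.bdd}
  \delta_\pm:=\lambda^{(1+\eps_2)/2},\qquad \Delta_\pm:=\tfrac14\delta_\pm .
\end{equation}

\begin{Lemma}\label{lem:J}
Let Assumption \ref{asm:real} hold. Then $\delta_\pm$ are finite and tend to
infinity with $\lambda$, we have $\Delta_\pm\le\delta_\pm/4$, and
\begin{equation}\label{on.J}
  \Re V\le\lambda/2,\qquad w+\rho^2\ls\lambda\qquad\text{on }\overline{\cJ}.
\end{equation}
If $V$ is bounded at $\pm\infty$, then $\sup_{\cJ_\pm}w\rho=o(\lambda^{1/2})$.
\end{Lemma}

\begin{proof}
In the bounded case $w\ls1$ and $\rho\ls1+\lambda^{(1+\eps_2)\nu/2}$ on $\cJ_+$.
All claims follow from $(1+\eps_2)\nu<1$, which is clear for $\nu\le0$ and
follows from $(2-\nu)\nu<1$ for $0<\nu<1$.

In the unbounded case put $\Lambda:=|\Im V|^2/s^2$. For large $x$, \eqref{size}
gives $s^2+\langle x\rangle^{2\eps_1}|\Re V|\ls\Lambda$, and then also
$1\ls\Im V=s\Lambda^{1/2}\ls\Lambda$. Hence
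\begin{equation}\label{Lambda}
  w+\rho^2+\langle x\rangle^{2\eps_1}|\Re V|\ls\Lambda
  \qquad\text{for large } x.
\end{equation}
In particular the continuous function $\Lambda$ is unbounded. So for
$\lambda>\Lambda(0)$ the number $\delta$ is finite, $\Lambda(\delta)=\lambda$ and
$\Lambda\le\lambda$ on $[0,\delta]$. Moreover $\delta\to\infty$, and
$\Delta\le\delta/4$ because $\nu\ge-1$.
Now \eqref{Lambda} gives \eqref{on.J} on $[x_0,\delta]$ for a large fixed $x_0$,
while on $[0,x_0]$ the functions $V$ and $\rho$ are bounded.
\end{proof}

By \eqref{on.J}, condition \eqref{standing} is met, and on $\cJ$ we have
$|p|^2\approx\lambda$, $\theta\ls1$ and $\eta\ls1$. Thus \eqref{simple} yields
\begin{equation}\label{real.bounds}
  |u-p|\ls\frac{w\rho}{\lambda},\qquad |u|\ls\lambda^{1/2},\qquad
  |r|\ls\lambda^{-N/2}w\rho^N\qquad\text{on }\cJ .
\end{equation}

\begin{Proposition}\label{prop:cut}
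Let Assumption \ref{asm:real} hold and set
\[
  T_\pm:=
  \begin{cases}
    \delta_\pm^{\nu_\pm+1+\eps_1} & \text{if $V$ is unbounded at $\pm\infty$},\\
    \lambda^{\eps_2/2} & \text{if $V$ is bounded at $\pm\infty$}.
  \end{cases}
\]
Then $\kappa_\pm\ls e^{-cT_\pm}$ and $\log\lambda=o(T_\pm)$.
In particular, $\kappa_\pm$ decay faster than every power of $1/\lambda$.
\end{Proposition}

\begin{proof}
By \eqref{Re.p} and \eqref{real.bounds},
\begin{equation}\label{layer}
  \Delta\Re u\ \ge\ c\,\frac{\Delta\Im V}{\lambda^{1/2}}
  -C\,\frac{\Delta w\rho}{\lambda}
  \qquad\text{on }\cL_+\subset(\delta/2,\delta).
\end{equation}
In the bounded case $\Im V\gs1$ and $w\rho=o(\lambda^{1/2})$ on $\cL_+$. So the
right-hand side of \eqref{layer} is $\gs\Delta\lambda^{-1/2}=T/4$, and clearly
$\log\lambda=o(T)$.

In the unbounded case, \eqref{slow} with $y=\delta$ shows that
$\Delta\rho\approx1$ and $\Im V\approx\Im V(\delta)=\lambda^{1/2}s(\delta)$
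on $\cL_+$. The first term in \eqref{layer} is then
$\approx\Delta s(\delta)\approx T\to\infty$, and the second is bounded because
$w\ls\lambda$. Furthermore,
$\log\lambda=2\log\Im V(\delta)-2\log s(\delta)=o(T)$ by \eqref{log}.

In both cases $\Delta\Re u\gs T$ on $\cL_+$ and $\Delta^{-1}\ls\lambda^{1/2}$.
Lemma \ref{lem:cut} gives $\kappa_+\ls\lambda e^{-cT}\ls e^{-cT/2}$.
\end{proof}

\subsection{Remainder estimate}
We arrive at \cite[Thm.~3.7]{KS}, where the rates are written in terms of
$n=N-1$.

\begin{Theorem}\label{thm:real}
Let Assumption \ref{asm:real} hold and let $f$ be the function \eqref{f} with the
parameters \eqref{delta.unbdd}, \eqref{delta.bdd}.
Put $\sigma_\pm:=\|r\|_{L^\infty(\cJ_\pm)}$. Then, as $\lambda\to+\infty$,
\begin{equation}\label{main}
  \frac{\|(H_V-\lambda)f\|}{\|f\|}
  \le2(\kappa_-+\kappa_+)+\sigma_-+\sigma_+
  \ls\lambda^{-N/2}\sup_{\cJ}\,(1+|V|)\rho^N .
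\end{equation}
Here $\kappa_\pm$ obey the bounds of Proposition \ref{prop:cut}, and
\begin{enumerate}[\upshape i)]
\item if $V$ is unbounded at $\pm\infty$,
\[
  \sigma_\pm\ls
  \begin{cases}
    \lambda^{-N/2}\sup_{x\in\cJ_\pm}|V(x)|\langle x\rangle^{N\nu_\pm},
      & \nu_\pm<0,\\[1mm]
    \delta_\pm^{N\nu_\pm}\lambda^{1-N/2}, & \nu_\pm\ge0;
  \end{cases}
\]
\item if $V$ is bounded at $\pm\infty$,
\[
  \sigma_\pm\ls
  \begin{cases}
    \lambda^{-N/2}, & \nu_\pm<0,\\[1mm]
    \lambda^{-\frac N2(1-(1+\eps_2)\nu_\pm)}, & \nu_\pm\ge0.
  \end{cases}
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
The first inequality in \eqref{main} is \eqref{split}.
By \eqref{real.bounds},
\[
  \sigma_\pm\ls\lambda^{-N/2}\sup_{\cJ_\pm}\,(1+|V|)\rho^N .
\]
This supremum is at least $1$, and $\kappa_\pm\ls\lambda^{-N/2}$ by
Proposition \ref{prop:cut}. The second inequality follows.

It remains to evaluate the supremum. On $\cJ_\pm$ we have $\rho\le1$ if
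$\nu_\pm<0$ and $\rho\ls\delta_\pm^{\nu_\pm}$ if $\nu_\pm\ge0$.
For bounded $V$ this gives ii). The second line of i) follows from
$1+|V|\ls\lambda$. For the first line, note that
$\rho^N\le1\ls\sup_{\cJ_\pm}|V|\rho^N$, since $\cJ_\pm$ contains a fixed point at
which $V\ne0$.
\end{proof}

\subsection{An example}

\begin{Example}[Exponential growth]\label{ex:exp}
The potential $V(x):=\cosh x+i\sinh x$ satisfies Assumption \ref{asm:real} with
$\nu_\pm=0$ and any $N$ and $\eps_1$.
On $\cJ$ we have $|\sinh x|\le\lambda^{1/2}\langle x\rangle^{1+\eps_1}$, so
$\delta_\pm\ls\log\lambda$ and $|V|\ls\lambda^{1/2}(\log\lambda)^{1+\eps_1}$.
Hence \eqref{main} gives the rate $\lambda^{(1-N)/2}(\log\lambda)^{1+\eps_1}$,
in place of the rate $\lambda^{(2-N)/2}$ of \cite[Ex.~3.9]{KS}.
Already $N=2$ yields \eqref{objective}.
\end{Example}

\section{Pseudomodes for general curves}\label{sec:curve}

Now let $\lambda=a+ib$ with $a\in\Real$ and $b\to+\infty$.
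The pseudomodes are supported in $\Real_+$, so it makes no difference whether
$H_V$ acts on the line or on the half-line.

\subsection{Admissible class of potentials and curves}

\begin{Assumption}\label{asm:curve}
Let $N\ge2$ and let $V\in W^{N,\infty}_{\rm loc}([0,\infty))$ satisfy the
conditions of Assumption \ref{asm:real} at $+\infty$, with $\nu:=\nu_+$.
In addition, let $\Im V(x)\to+\infty$ as $x\to+\infty$, and let
$\Im V'(x)\gs\Im V(x)\langle x\rangle^\nu$ for large $x$.
\end{Assumption}

For large $b$ the equation $\Im V(x_b)=b$ has a unique solution, and
$x_b\to+\infty$. Following \cite{KS} again, we take
\begin{equation}\label{delta.curve}
  \cJ:=(x_b-\delta,x_b+\delta),\qquad \delta:=\tfrac12x_b^{-\nu},\qquad
  \Delta_\pm=\Delta:=\tfrac14\delta,
\end{equation}
and admit those $a=a(b)$ for which
\begin{equation}\label{a}
  b^{2/3}x_b^{2\nu/3}\ls|a|\ls a-\Re V(x)\ls b^2x_b^{-4\nu-4\eps_1-2},
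  \qquad x\in\cJ .
\end{equation}
In particular \eqref{standing} holds.

\subsection{Pseudomode construction}
The next statement is \cite[Thm.~5.2]{KS}, except that the additional exponential
term of that theorem is not needed.

\begin{Theorem}\label{thm:curve}
Let Assumption \ref{asm:curve} and \eqref{a} hold, and let $f$ be the function
\eqref{f} with the parameters \eqref{delta.curve}. Then, as $b\to+\infty$,
\begin{equation}\label{main.curve}
\begin{aligned}
  \frac{\|(H_V-\lambda)f\|}{\|f\|}
  &\ls x_b^{N\nu}\sup_{\cJ}\frac{b+|\Re V|}{(a-\Re V)^{N/2}}\\
  &\quad+\sum_{k=0}^{N-2}\sum_{l=2}^{N+k}x_b^{(N+k)\nu}
  \sup_{\cJ}\frac{(b+|\Re V|)^l}{(a-\Re V)^{\frac{N-2+k}2+l}} .
\end{aligned}
\end{equation}
\end{Theorem}

\begin{proof}
Let $\rho,w,s$ be as in Section \ref{sec:real}, and write $A:=a-\Re V$,
$s_b:=s(x_b)$ and $T:=x_b^{\nu+1+\eps_1}$.
By \eqref{slow}, on $\cJ$ we have $\rho\approx x_b^\nu\approx\Delta^{-1}$,
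$\Im V\approx b$ and $w\approx b+|\Re V|$. Since $|p|^2\ge A$, estimate
\eqref{r.general} with $m=N+k$ bounds $\|r\|_{L^\infty(\cJ)}$ by the right-hand
side of \eqref{main.curve}. In view of \eqref{split}, it remains to estimate
$\kappa_\pm$.

The layers lie at distance $2\Delta$ from $x_b$, and
$(\log\Im V)'\gs\Delta^{-1}$ on $\cJ$. Hence $\pm(\Im V-b)\approx b$ on $\cL_\pm$,
and $|p|^2\approx A+b$ there.
From \eqref{size} we have $\rho^2\ls s_b^2\ls b$. From \eqref{a} we have
$A\ls b^2/s_b^2$ and $|\Re V|\le|a|+A\ls A$. Consequently,
\[
  b^{1/2}\ls|p|\ls b/s_b,\qquad\theta\ls1,\qquad\eta\ls1
  \qquad\text{on }\cL_\pm .
\]
Now \eqref{Re.p} gives $\pm\Re p\gs s_b$ and \eqref{simple} gives
$|u-p|\ls\Delta^{-1}$, so that
\[
  \pm\Delta\Re u\ge c\,\Delta s_b-C\gs T\qquad\text{on }\cL_\pm .
\]
The prefactor in \eqref{cut} is $\BigO(b)$, and Lemma \ref{lem:cut} yields
$\kappa_\pm\ls b\,e^{-cT}$.
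On the other hand, the first term on the right of \eqref{main.curve} is
$\gs x_b^{N\nu}s_b^Nb^{1-N}$. By \eqref{log}, both this quantity and $b$ are of
the form $e^{o(T)}$. So this term dominates $\kappa_\pm$.
\end{proof}

\subsection{An example}

\begin{Example}[The semiclassical limit]
The two lemmata also give directly the known semiclassical pseudomodes associated
with a change of sign, compare \cite{Davies,PS} and \cite[Ex.~5.4]{KS}.
Fix $\cJ=(x_-,x_+)$, $U\in W^{N,\infty}(\cJ)$ and $E\in\Com$ such that
$\Re(E-U)>0$ on $\overline\cJ$ and
\[
  \Im U(x_-)<\Im E<\Im U(x_+).
\]
Take $V:=h^{-2}U$, $\lambda:=h^{-2}E$, $w:=Ch^{-2}$ and $\rho:=1$, so that
$\theta\approx1$ and $\eta\approx h$.
For small fixed $\Delta_\pm$ and $h\to0$, \eqref{Re.p} and \eqref{simple} give
$\pm\Re u\gs1/h$ on $\cL_\pm$ and $|r|\ls h^{N-2}$ on $\cJ$.
By Lemma \ref{lem:cut} and \eqref{split},
\[
  \|-h^2f''+(U-E)f\|\ls h^N\|f\| .
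\]
Nothing is assumed about the zeros of $\Im(U-E)$ inside $\cJ$.
\end{Example}

\end{document}
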